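# Range Oracles for the Euclidean Traveling Salesman Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euclidean traveling salesman problem (TSP) on $n$ points in $[\Delta]^d$ that can be reached only through orthogonal range queries. For fixed $d$ and $\varepsilon>0$, we show that a $(1+\varepsilon)$-approximate tour can be computed locally: without preprocessing, $\mathrm{polylog}\,\Delta$ range emptiness queries decide which of two given points the tour visits first. As a consequence, the optimal tour length can be estimated within a factor $1\pm\varepsilon$ with $\tilde O(n^{(d-1)/(2d-1)})$ range counting queries and time, which is $\tilde O(n^{1/3})$ in the plane. The previous guarantee in this model was the factor $2+\varepsilon$ given by the minimum spanning tree. The query bound is optimal up to polylogarithmic factors, and we prove that it stays optimal if the oracle counts points in halfspaces, balls, or any semialgebraic ranges of constant complexity.

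## 1 Introduction

Large point sets are usually stored behind a spatial index. An algorithm that talks only to the index may learn a global property of the data long before it could have read them. Driemel, Monemizadeh, Oh, Staals and Woodruff [6] ask which fundamental geometric problems can be solved this way in the *range counting oracle model*, where a query returns the number of input points in an axis-parallel box. They estimate the weight of a planar minimum spanning tree (MST) with $\tilde O(\sqrt n)$ queries and prove a lower bound of $\Omega(n^{1/3})$. Krivošija, Monemizadeh, Munteanu and Psarros [12] recently closed this gap: the answer is $\tilde\Theta(n^{(d-1)/(2d-1)})$ in every fixed dimension.

The MST is a convenient target because its weight is a sum of counts of connected components. The traveling salesman problem has no such formula, and its optimal solutions are not local. Whether a tour should run along a thin chain of points once or twice depends on points far away, and the answer affects the route along the whole chain. To our knowledge, the best sublinear guarantee in this model has been the factor $2+\varepsilon$ that follows from $\mathsf{MST}\le\mathsf{OPT}\le2\,\mathsf{MST}$, where $\mathsf{OPT}$ is the length of a shortest tour of the input $P$.

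We show that both the length and a near-optimal tour itself are accessible. Table 1 summarizes the bounds.

| Task | Oracle | Factor | Queries | Source |
|---|---|---|---|---|
| Order of two points on a tour | box emptiness | $1+\varepsilon$ | $\mathrm{polylog}\,\Delta$ | Theorem 1 |
| Length, upper bound | box counting | $2+\varepsilon$ | $\tilde O(n^{(d-1)/(2d-1)})$ | from [12] |
| Length, upper bound | box counting | $1\pm\varepsilon$ | $\tilde O(n^{(d-1)/(2d-1)})$ | Theorem 2 |
| Length, lower bound | box counting | $O(1)$ | $\Omega(n^{(d-1)/(2d-1)})$ | from [12] |
| Length, lower bound | semialgebraic counting | $O(1)$ | $\Omega(n^{(d-1)/(2d-1)}/\log^3n)$ | Theorem 3 |

*Table 1: Bounds for Euclidean TSP with $d$ and $\varepsilon$ fixed.*

**Our results.** The main result is a local computation algorithm in the sense of [19]. Its calls share a read-only random tape and nothing else.

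**Theorem 1.** *Fix $d\ge2$ and $\varepsilon>0$. There is an algorithm that, given $p,q\in P$, declares one of them to come first, using $\mathrm{polylog}\,\Delta$ box emptiness queries and time. For every content of the tape, its answers form a linear order on $P$. With probability at least $9/10$, the tour that follows this order has length at most $(1+\varepsilon)\mathsf{OPT}$.*

**Theorem 2.** *Fix $d\ge2$ and $\varepsilon>0$. With $\tilde O(n^{(d-1)/(2d-1)})$ box counting queries and time, one can estimate $\mathsf{OPT}$ within a factor $1\pm\varepsilon$ with probability at least $2/3$.*

**Theorem 3.** *Fix $d\ge2$ and $b,c\ge1$. Let the oracle count the points in any Boolean combination of $b$ polynomial inequalities of degree at most $b$. Let $n$ be a power of two. An algorithm that $c$-approximates $\mathsf{OPT}$ with probability $2/3$ on all $n$-point subsets of $[n]^d$ needs $\Omega(n^{(d-1)/(2d-1)}/\log^3n)$ queries.*

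The exponent of the logarithm in the upper bounds grows with $1/\varepsilon$, and the constants are far from practical.

The obstacle to Theorem 1 is the depth of the usual dynamic program. Estimating a sum by sampling and then taking a minimum costs a polylogarithmic factor, which we cannot pay on each of $\log\Delta$ levels. We therefore construct a graph that contains a near-optimal tour and in which most cuts of a hierarchical decomposition are crossed by a single edge. At such a cut, parity leaves no choice. The remaining cuts have total size $O_\varepsilon(\mathsf{OPT})$, without a factor $\log\Delta$. This lets us break the dynamic program into pieces with only $O_\varepsilon(1)$ nested minimizations.

**Related work.** Sublinear estimation of the Euclidean MST began with Czumaj et al. [5], and Monemizadeh [15] treated facility location with range counting. For TSP in general metrics with distance queries, see [2]. The approximation schemes of Arora [1] and Mitchell [14], and their refinements [9, 18], read the whole input. Ordering points along a space-filling curve [17] needs no queries, but no order that ignores the input has a bounded ratio [7, 11]. Theorem 1 shows that a few queries per comparison bring the ratio down to $1+\varepsilon$.

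We use several known ideas. Random cuts and patching are due to Arora [1], and the use of light spanners to Rao and Smith [18]. Charging a crossing by its distance to other crossings comes from Kisfaludi-Bak, Nederlof and Węgrzycki [9]. We also use Baker's shifting [3] and a variant of Knuth's estimator for the size of a tree [10]. The outer sampling scheme of Section 4 is that of [12]. Section 5 combines the hidden gadget of [6, 12] with a random Cantor set having small slices, in the spirit of [20].

**Preliminaries.** Let $[\Delta]=\{0,\dots,\Delta-1\}$ and $|P|=n\ge2$. Enlarging the domain, we assume that $\Delta$ is a power of two that is large in terms of $d$ and $\varepsilon$. Put $L=\log_2\Delta$. The notation $O(\cdot)$ hides constants depending on $d$, and $O_\varepsilon(\cdot)$ also hides $\varepsilon$. Polylogarithmic means $L^{O_\varepsilon(1)}$, and $\tilde O$ hides such factors. Time is measured on a real RAM. We let $\delta$ be $\min(\varepsilon,1)$ divided by a large constant depending on $d$.

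A multigraph on $P$ is *Eulerian* if it is connected and all degrees are even. By shortcutting, $\mathsf{OPT}$ is the least length $|H|$ of an Eulerian multigraph $H$. The *first* point of a set is its lexicographically smallest point. Binary search finds the first point and the bounding box of the points in a box with $O(L)$ emptiness queries. Dyadic cubes are half-open and have side $2^j$, $j\in\mathbb Z$. We use three known facts.

- **(F1)** The number of dyadic cubes of side $r$ that meet $P$ is $O(1+\mathsf{OPT}/r)$.
- **(F2)** (Jones [8], Okikiolu [16].) Fix $\lambda\ge3$. Let $\beta(Q)$ be the least number such that the points of $P$ in the concentric cube $\lambda Q$ lie within distance $\beta(Q)\,\mathrm{side}(Q)$ of a line. Then $\sum_Q\beta(Q)^2\,\mathrm{side}(Q)\le C(d,\lambda)\,\mathsf{OPT}$, summed over all dyadic cubes. The usual statement has $\lambda=3$. The general case follows by passing to an ancestor of $Q$.
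- **(F3)** (Light spanners, see [22].) There is a graph $B$ on $P$ of length $O(\mathsf{OPT})$ in which any $p,q$ are joined by a path of length at most $2|pq|$. We use $B$ only in the analysis.

## 2 A graph that contains a near-optimal tour

In this section we define a random graph $G$ on $P$, any part of which can be computed on demand, and prove the following.

**Theorem 4.** *The expected length of a shortest Eulerian multigraph that uses only edges of $G$ is at most $(1+O(\delta))\mathsf{OPT}$.*

### 2.1 The split tree

We use a randomized version of the fair split tree [4]. Each node $v$ represents a set $P_v$, and the root represents $P$. The *size* $s_v$ is the longest side of the bounding box of $P_v$. If $P_v$ is a single point, then $v$ is a leaf.

Otherwise, let $[t,t+s_v]$ be the projection of the box on an axis along which it is longest. The *cut* of $v$ is the hyperplane perpendicular to this axis through a half-integer chosen uniformly from $[t+s_v/4,\,t+3s_v/4]$. Each hyperplane has probability at most $3/s_v$. The cut defines a left child $v'$ and a right child $v''$. A pair $pq$ with $p\in P_{v'}$ and $q\in P_{v''}$ is a *crossing pair* of $v$.

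**Lemma 5.**

1. *Along a downward path, sizes drop by a factor $3/4$ every $d$ steps. In particular, the depth is $O(L)$.*
2. *Only $O(1)$ nodes with $r\le s_v<2r$ have a point in a given ball of radius $O(r)$.*
3. *For an internal node $u$, only $O(1)$ ancestors have their cut within distance $s_u$ of $P_u$.*
4. *$\sum_vs_v=O(L\cdot\mathsf{OPT})$.*

*Proof.* After the cut of $v$, the extent along its axis is at most $3s_v/4$. That axis is not used again until the size is at most $3s_v/4$, which gives (1).

A cut is at least a quarter of its node's size away from every earlier parallel cut on the same path. So parallel cuts of ancestors of $u$ are $s_u/4$ apart, which gives (3). It also shows that the cuts of the proper ancestors of $u$ enclose a box with all sides at least $s_u/4$. Incomparable nodes have boxes with disjoint interiors, so a volume argument and (1) give (2). Finally, (4) follows from (2) and (F1). ∎

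### 2.2 Flagged cubes and admissible edges

Put $\eta=\delta^6$ and $\lambda=2\lceil1/\delta\rceil+1$. Here we consider only dyadic cubes that meet $P$ and have side between $1$ and $2\sqrt d\,s_{\rm root}$.

For such a cube $Q$, split $\lambda Q$ into dyadic cubes of side $\Theta(\mathrm{side}(Q)/L)$ and take the first point of each non-empty one. The line through a farthest pair of these points fits them within a constant factor of the best line. Adding the diameter of the small cubes gives a number $\hat\beta(Q)$, computable in polylogarithmic time, with
$$\beta(Q)\le\hat\beta(Q)=O(\beta(Q)+1/L).$$

Let $\sigma(Q)=\sum_{Q'\supseteq Q}\hat\beta(Q')^2$. Choose one uniform $\omega\in[0,\eta)$. We *flag* $Q$ if the interval $(\sigma(Q)-\hat\beta(Q)^2,\ \sigma(Q)]$ meets $\omega+\eta\mathbb Z$.

**Lemma 6.** *The sides of the flagged cubes have expected sum $O_\varepsilon(\mathsf{OPT})$. Along any chain of unflagged nested cubes of consecutive sizes, the values $\hat\beta^2$ sum to less than $\eta$.*

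*Proof.* A cube is flagged with probability at most $\hat\beta(Q)^2/\eta$, so the first claim follows from (F1) and (F2). The intervals of a chain concatenate to an interval that avoids $\omega+\eta\mathbb Z$, which gives the second. ∎

Let $p,q\in U\subseteq P$ and $\ell=|pq|$.

- The edge $pq$ is *flagged* if a flagged cube with side in $[\delta\ell,2\ell)$ comes within distance $\ell/\delta$ of $p$ or $q$.
- It is a *gap* of $U$ if no $m\in U$ has $|pm|,|mq|\le(1-\delta)\ell$.
- It is *admissible* in $U$ if it is flagged or a gap of $U$.

An admissible edge remains admissible in every subset of $U$ that contains its endpoints.

**Lemma 7.** *Any $p,q\in U$ are joined by a path of edges admissible in $U$ of length at most $(1+\delta)|pq|$.*

*Proof.* If $pq$ is not admissible, replace it by $pm$ and $mq$ for a point $m$ as above, and recurse. The new lengths lie between $\delta|pq|$ and $(1-\delta)|pq|$. Since all lengths are at least $1$, the recursion ends. Call $(|pm|+|mq|)/|pq|-1$ the excess of $pq$. It suffices to show that the excesses along any branch $e_0,\dots,e_k$ of the recursion sum to at most $\delta/2$.

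Let $\ell_i=|e_i|$ and let $y$ be an endpoint of $e_k$. For $i<k$, the endpoints of $e_i$ and its splitting point lie within $\ell_i/\delta$ of $y$, and $e_i$ is not flagged. The intervals $[\delta\ell_i,2\ell_i)$ with $i<k$ cover $[\ell_{k-1},2\ell_0)$. So the cubes that contain $y$ and have side in this range are unflagged, and their values $\hat\beta^2$ sum to less than $\eta$.

Let $Q_i$ be the one with side in $[\ell_i,2\ell_i)$. The three points involved in splitting $e_i$ lie in $\lambda Q_i$. Hence the splitting point is within $O(\hat\beta(Q_i)\ell_i)$ of the line through $e_i$. Its projection lies on $e_i$, at least $\delta\ell_i$ from both ends. By Pythagoras, the excess is $O(\hat\beta(Q_i)^2/\delta)$. Each cube occurs as $Q_i$ for $O(1/\delta)$ indices, so the sum is $O(\eta/\delta^2)\le\delta/2$. ∎

An internal node $v$ is *complex* if a flagged cube with side in $[\delta^2s_v,\,2\sqrt d\,s_v)$ comes within distance $\sqrt d\,s_v/\delta$ of its bounding box. Otherwise it is *simple*. This does not depend on the cut of $v$. Let $S_{\rm c}$ be the total size of the complex nodes, and put $\theta=2\delta^3$.

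**Lemma 8.** *There is a constant $A=O_\varepsilon(1)$, $A\ge1$, with $\mathbb E[S_{\rm c}]\le A\cdot\mathsf{OPT}$. If $v$ is simple, then $P_v$ lies within distance $\theta s_v$ of a line, and every edge admissible in $P_v$ that is longer than $\delta s_v$ is a gap of $P_v$.*

*Proof.* By Lemma 5(2), a flagged cube of side $r$ makes $O_\varepsilon(1)$ nodes complex, each of size at most $r/\delta^2$. Now apply Lemma 6.

Let $v$ be simple. A cube that meets $P_v$ and has side in $[s_v,2s_v)$ is unflagged, so it has $\hat\beta<\delta^3$. This gives the line. A flagged edge longer than $\delta s_v$ would make $v$ complex. ∎

### 2.3 The graph

For $\rho>0$, consider the dyadic cubes of the largest side not exceeding $\rho$. Let $N_u(\rho)$ consist of the first point of $P_u$ in each of these cubes that meets $P_u$. Every point of $P_u$ is within $\sqrt d\,\rho$ of $N_u(\rho)$. These nets are *hereditary*: if $w$ is a descendant of $u$ and $\rho'\le\rho$, then $N_u(\rho)\cap P_w\subseteq N_w(\rho')$.

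Put $\zeta=\delta^{d+1}/A$ and $c_0=6\sqrt d$. Each internal node *owns* some of its crossing pairs, and $G$ consists of all owned pairs. A complex node $v$ owns all pairs in $N_{v'}(\zeta s_v)\times N_{v''}(\zeta s_v)$. A simple node owns a single pair $xx'$, its *bridge*, found as follows.

Start with the first points of the two children. Given a pair $xx'$ of length $g$, let $\rho=\delta g/(4\sqrt d)$. Search $N_{v'}(\rho)\times N_{v''}(\rho)$, within distance $3c_0g$ of $x$, for a pair of length at most $(1-\delta/2)g$. If there is one, switch to it and repeat. This takes $O(L/\delta)$ steps. By heredity, the final pair lies in the nets for its own value of $\rho$. Rounding to these nets also shows that the final pair satisfies
$$\text{every crossing pair }pq\text{ with }|px|\le2c_0g\text{ has }|pq|\ge(1-\delta)g.\tag{1}$$

The *ports* $\Pi(u)$ of a node $u$ are the points of $P_u$ incident to edges owned by proper ancestors of $u$.

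**Lemma 9.** *Every node has at most $\kappa=O(\zeta^{-d})$ ports.*

*Proof.* Let $u$ be internal. By heredity, a port lies in $N_u(\zeta s_u)$ if it comes from a complex node or from a bridge of length at least $s_u$. A shorter bridge belongs to an ancestor whose cut is within $s_u$ of $P_u$, and there are $O(1)$ such ancestors. ∎

**Lemma 10.** *Let $v$ be a simple node of size $s$ with bridge $xx'$ of length $g$. Let $pq$ be a crossing pair of length $\ell$, and put $\ell^*=\max(\ell,\delta s)$.*

1. *We have $g\le\ell^*/(1-\delta)$ and $|px|=O(\ell^*)$.*
2. *Suppose that $\ell>\delta s$, that $pq$ is a gap of $P_v$, and that $p$ and $q$ are more than $3\delta\ell$ from the cut. Then $|px|$ and $|x'q|$ are $O(\delta\ell)$.*

*Proof.* Let the cut be perpendicular to axis $i$, and let $\Lambda$ be the line of Lemma 8. The set $P_v$ has extent $s$ along axis $i$ and diameter at most $\sqrt d\,s$. So the unit direction of $\Lambda$, suitably oriented, has $i$-th coordinate at least $1/(2\sqrt d)$. Any two points $y,z$ within $\theta s$ of $\Lambda$ therefore satisfy
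$$|yz|\le c_0(|y_i-z_i|+\theta s).\tag{2}$$

Since $|p_i-x_i|\le\max(\ell,g)$, we get $|px|\le2c_0\max(\ell^*,g)$. If $g>\ell^*$, then (1) gives $g\le\ell/(1-\delta)$. This proves the first claim.

For the second, let $m\in P_v$ have $p_i\le m_i\le q_i$. By (2), $m$ is within $c_0\theta s\le\delta\ell$ of the segment $pq$. Since $pq$ is a gap, $m$ is within $3\delta\ell$ of $p$ or of $q$.

Let $f$ be the coordinate along $\Lambda$. If $x_i\ge p_i$, then $x$ is within $3\delta\ell$ of $p$, because $q$ is too far from the cut. If $x_i<p_i$, then $f(x)\le f(p)+4\sqrt d\,\theta s$. In both cases $f(x)\le f(p)+3\delta\ell$, and symmetrically $f(x')\ge f(q)-3\delta\ell$. Moreover,
$$f(q)-f(p)\ge\ell-2\theta s\qquad\text{and}\qquad f(x')-f(x)\le g\le(1+2\delta)\ell.$$
Together these give $|f(x)-f(p)|\le6\delta\ell$ and $|f(x')-f(q)|\le6\delta\ell$. All four points are within $\theta s$ of $\Lambda$, so the claim follows. ∎

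### 2.4 Moving a tour into the graph

We need a patching lemma and a way to pay for it.

**Lemma 11.** *Let $F$ be a multiset of edges of an Eulerian multigraph, all of them crossing pairs of $v$. Let $xx'$ be a crossing pair of $v$. Suppose that $x$, $x'$ and the endpoints of $F$ lie on a connected union of segments of length $\tau$. Then we can replace $F$ by copies of $xx'$ and by edges inside the two children, of total length $O(\tau)$, keeping the multigraph Eulerian.*

*Proof.* In each child, add a cycle of length at most $2\tau$ through the given points. Add $xx'$ once if $|F|$ is odd and twice otherwise. Each cycle now contains an even number of odd-degree vertices. Join them in consecutive pairs along the cycle. ∎

For an axis-perpendicular hyperplane $h$ through a half-integer, let $C_h$ be the set of points where the spanner $B$ meets $h$. Then $\sum_h|C_h|=O(\mathsf{OPT})$. For every pair $e$ separated by $h$, the spanner path gives a point $z(e)\in C_h$ within $2|e|$ of both endpoints.

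Fix nested sets $C_h^j$, $j\in\mathbb Z$, equal to $C_h$ for very negative $j$, where $C_h^j$ is a maximal $2^j$-separated subset of $C_h^{j-1}$. Let $r(z)=2^j$ for the largest $j$ with $z\in C_h^j$. One point has $r(z)=\infty$.

**Lemma 12.** *A set $Y\subseteq C_h$ of diameter $R>0$ lies on a connected union of segments of length*
$$O\Big(\sum\{r(z):z\in C_h,\ \mathrm{dist}(z,Y)\le R,\ r(z)\le2R\}\Big).$$

*Proof.* Link each $z$ with $r(z)=2^j$ to a point of $C_h^{j+1}$ within distance $2r(z)$. Choose $k$ with $R/16<2^k\le R/8$. From each point of $Y$, follow links until reaching $C_h^k$. This moves the point by at most $R/4$, and the sum pays for all links used.

The $O(1)$ points reached can be joined with length $O(R)$. Two of them are at distance between $R/2$ and $3R/2$. One of these two has $R/16<r(z)\le3R/2$, so the sum pays for this as well. ∎

*Proof of Theorem 4.* Fix $\omega$. We reveal the cuts from the top down and maintain an Eulerian multigraph. Each of its edges is either *settled*, meaning a copy of an edge of $G$, or *pending* at an unprocessed node $u$ and admissible in $P_u$. We start from an optimal tour, refined by Lemma 7 and pending at the root. Whenever we create an edge inside a child, we refine it in that child by Lemma 7.

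Consider a node $v$ of size $s$. Pending edges that do not cross its cut pass to the children. A crossing edge $pq$ of length $\ell$ is *clean* if $\ell>\delta s$ and either $v$ is complex or both endpoints are more than $3\delta\ell$ from the cut. The other crossing edges are *dirty*.

*Clean edges.* There is an edge $xx'$ owned by $v$ with $|px|,|x'q|=O(\delta\ell)$. For complex $v$ this holds by the choice of $\zeta$, and for simple $v$ by Lemmas 8 and 10. We replace $pq$ by the path $p,x,x',q$ and settle $xx'$.

*Dirty edges.* We form groups and apply Lemma 11 to each. Let $\ell_v$ be the total length of the dirty edges. For a suitable constant $C=O(1)$, put
$$W_v=\sum\{r(z):z\in C_h,\ \mathrm{dist}(z,P_v)\le s,\ r(z)\le C\delta s\},$$
where $h$ is the cut of $v$.

If $v$ is complex, all dirty edges have length at most $\delta s$. Group them by the dyadic cube of side $\Theta(\delta s)$ that contains their left endpoint. In each group, the points $z(e)$ form a set of diameter $O(\delta s)$, which we connect by Lemma 12. We attach each edge $e$ to $z(e)$, and we take for $xx'$ an owned pair whose ends are within $O(\zeta s)$ of those of one edge of the group. Each $z$ is charged by $O(1)$ groups. So the values $\tau$ sum to $O(\ell_v+W_v+\delta^{-d}\zeta s)$.

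If $v$ is simple, all dirty edges form one group, and $xx'$ is the bridge, of length $g$. By Lemma 10(1), a dirty edge of length $\ell>\delta s$ can be connected to the bridge with length $O(\ell)$, the bridge included.

Suppose there are also shorter dirty edges. Let $Y$ consist of their points $z(e)$ together with $z(xx')$. By Lemma 10(1), $Y$ has diameter $O(\delta s)$, so we can connect it with length $O(W_v)$. It remains to pay for $g$. Take one of the shorter edges $pq$, of length $\ell$. By (1), either $g\le2\ell$, or $|px|>12g$ and hence $|z(pq)\,z(xx')|\ge10g-2\ell$. In both cases $g=O(\ell+W_v)$. Thus $\tau=O(\ell_v+W_v)$.

*Accounting.* Let $N$ be the total length of all edges that are ever pending, and let $\Phi$ be the sum of all values $\tau$. Every pending edge eventually crosses a cut, so the final multigraph $H$ uses only edges of $G$. By the above,
$$N\le(1+\delta)\mathsf{OPT}+O(\delta N+\Phi),\qquad|H|\le(1+O(\delta))N+O(\Phi).$$

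Consider an edge of length $\ell$ pending at $v$. Given the earlier cuts, it becomes dirty with probability $O(\ell/s_v)$ if $s_v\ge\ell/\delta$, and with probability $O(\delta\ell/s_v)$ otherwise. Always $s_v\ge\ell/\sqrt d$. By Lemma 5(1), these bounds sum to $O(\delta)$ over the nodes at which the edge is pending. Hence $\mathbb E\sum_v\ell_v=O(\delta\,\mathbb E N)$.

A point $z\in C_h$ can contribute to $W_v$ only if $\mathrm{dist}(z,P_v)\le s_v$ and $s_v\ge r(z)/(C\delta)$. Given the earlier cuts, its expected contribution is then at most $3r(z)/s_v$. By Lemma 5(2), these bounds sum to $O(\delta)$ over all nodes. Hence $\mathbb E\sum_vW_v=O(\delta\cdot\mathsf{OPT})$.

Now average over $\omega$ as well. We have $\delta^{-d}\zeta\,\mathbb E S_{\rm c}\le\delta\cdot\mathsf{OPT}$, so $\mathbb E\Phi=O(\delta\,\mathbb E N+\delta\cdot\mathsf{OPT})$. Since $N$ is bounded and $\delta$ is small, the theorem follows. ∎

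## 3 A local algorithm for the tour

In this section we prove Theorem 1. The random tape has a separate part for every possible node, so all calls see the same tree, flags and graph. Any one node, its type and its edges can be computed in polylogarithmic time. We use the parameters
$$\xi=\frac{\delta}{\kappa^2A},\qquad D=\lceil1/\xi\rceil,\qquad K=\frac{\kappa^2L^5}{\delta}.$$

### 3.1 Breaking the tree into pieces

A *thinning* from an internal node $u$ keeps $u$, and keeps each internal child $w$ of a kept node $v$ independently with probability $s_w/s_v$. Thus a descendant $w$ is kept with probability $s_w/s_u$.

We run $L^3$ thinnings from $u$, stopping each once it has kept more than $K$ nodes. We call $u$ *heavy* if this happens in at least one of them. Let $\mathrm{mass}(u)$ be the total size of $u$ and of the descendants reached from $u$ without entering a heavy node.

**Lemma 13.**

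1. *Let $U$ be a subtree of internal nodes rooted at $u$. Suppose that for each $w\in U$, the sizes of $w$ and its descendants in $U$ sum to at most $5Ks_w$. Let $0\le f(w)\le Ms_w$ and $F=\sum_{w\in U}f(w)$. Then $Z=\sum_{w\in U\text{ kept}}f(w)s_u/s_w$ has $\mathbb EZ=F$ and $\mathbb EZ^2=O(MKLs_uF)$.*
2. *With probability at least $0.99$, every node has $\mathrm{mass}(u)\le5Ks_u$.*
3. *The expected total size of the heavy nodes is $O(L^5\,\mathsf{OPT}/K)$.*

*Proof.* (1) The mean is immediate. Two nodes $w,w'$ with lowest common ancestor $v$ contribute $f(w)f(w')s_u/s_v$ to $\mathbb EZ^2$. Let $F_v\le5MKs_v$ be the sum of $f$ over the subtree of $v$. Then
$$\mathbb EZ^2\le\sum_v\frac{s_u}{s_v}F_v^2\le5MKs_u\sum_vF_v=O(MKLs_uF).$$

(2) We show that every non-heavy node has mass at most $2K$ times its size, which implies the claim. Reveal the tests from the bottom up. Suppose that the bound holds below $u$ and that $\mathrm{mass}(u)>2Ks_u$. Apply (1) to the nodes counted in $\mathrm{mass}(u)$, with $f(w)=s_w$. It gives $\mathbb EZ^2=O(L)(\mathbb EZ)^2$.

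By the Paley–Zygmund inequality, one thinning keeps more than $K$ nodes with probability $\Omega(1/L)$. So $u$ fails to be heavy with probability $e^{-\Omega(L^2)}$. A union bound over at most $2\Delta^d$ nodes finishes the proof.

(3) By Markov's inequality, $s_u\Pr[u\text{ is heavy}]$ is at most $L^3/K$ times the total size of the subtree of $u$. Sum over $u$ and use Lemma 5(1) and 5(4). ∎

Choose $j\in\{0,\dots,D-1\}$ uniformly at random. The *sealed* nodes are the root, the heavy nodes, and the complex nodes whose number of complex proper ancestors is $j$ modulo $D$. The dynamic program restarts at each of them. Let $S_{\rm s}$ be the total size of the sealed nodes other than the root, and put $\Gamma=\kappa^2(\xi S_{\rm c}+S_{\rm s})$. Lemmas 8 and 13(3) give
$$\mathbb E\Gamma=O(\delta\cdot\mathsf{OPT}).\tag{3}$$

A simple node $v$ is *rigid* if it has no complex ancestor, or if $s_v<\xi s_c$ for its nearest complex ancestor $c$. An internal child of a rigid node is rigid or complex.

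The *joints* are the leaves, the sealed nodes, the rigid nodes, and the children of rigid nodes. The *successors* of an internal joint $v$ are the nearest joints below it. Its *cluster* consists of $v$ and the nodes between $v$ and its successors.

A downward path of non-joints contains fewer than $D$ complex nodes, and each run of simple nodes on it has length $O(\log(1/\xi))$. So clusters have $O_\varepsilon(1)$ nodes. The cluster of a rigid node is that node alone.

### 3.2 The dynamic program and its estimation

A *state* of a joint $v$ is a set $T\subseteq\Pi(v)$ of even size. It prescribes the odd-degree vertices of the solution inside $P_v$.

A *choice* for an internal joint $v$ in state $T$ gives each edge owned by its cluster a multiplicity in $\{0,1,2\}$. Let $\mathrm{odd}(\mu)$ be the set of odd-degree vertices of a choice $\mu$. We require two conditions.

- The edges of $\mu$ connect the successors of $v$, when each successor is contracted to a vertex.
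- For each successor $w$, the set $T^\mu_w=(T\,\triangle\,\mathrm{odd}(\mu))\cap P_w$ has even size. We say that this state is *dictated* to $w$.

A choice always exists: take a suitable parity join in the contracted graph and double all other edges. For a rigid node it is unique. The bridge is used once if $|T\cap P_{v'}|$ is odd, and twice otherwise.

Leaves have value $0$. For internal joints, define
$$\mathrm{val}(v,T)=\min_\mu\Big(|\mu|+\sum_{w\text{ unsealed successor}}\mathrm{val}(w,T_w^\mu)\Big).$$

**Lemma 14.** *For every Eulerian multigraph $H$ that uses only edges of $G$,*
$$\sum_{u\text{ sealed}}\min_T\mathrm{val}(u,T)\le|H|+O(\Gamma).$$

*Proof.* We first make the induced multigraph $H[P_u]$ connected for every joint $u$. Let $k(u)$ be its number of components minus one. Every component contains a port unless $u$ is the root, so $k(u)<\kappa$. Since $G[P_u]$ is connected, we can repair $u$ by adding $k(u)$ doubled edges of $G[P_u]$, at cost $O(k(u)s_u)$.

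Repairing the sealed nodes costs $O(\kappa S_{\rm s})$. Next we repair the rigid nodes with a non-rigid parent. A simple node has only one owned edge, so $k(v)\ge k(v')+k(v'')$. Hence the values $k(u)$ of those nodes that have the same nearest complex ancestor $c$ sum to at most $2\kappa$. Their repair costs $O(\kappa\xi s_c)$. By the same inequality, all children of rigid nodes are now connected too.

Finally, remove pairs of parallel edges until all multiplicities are at most $2$. Give each joint $u$ the odd-degree vertices of $H[P_u]$ as its state. Then $H$ supplies a valid choice in every cluster, and these choices dictate exactly those states. ∎

**Lemma 15.** *Assume the event of Lemma 13(2). For any joint $u$, state $T$ and $\alpha,\gamma\in(0,1/2)$, we can estimate $\mathrm{val}(u,T)$ within $\alpha s_u$, with failure probability $\gamma$, in time $(L\log(1/\gamma)/\alpha)^{O_\varepsilon(1)}$.*

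*Proof.* Each node $w$ owns $O_\varepsilon(1)$ edges of length $O(s_w)$. So $\mathrm{val}(u,T)=O_\varepsilon(\mathrm{mass}(u))=O_\varepsilon(Ks_u)$.

Consider the downward paths from $u$ that contain no sealed node other than $u$. The *rank* of $u$ is the largest number of non-rigid internal joints on such a path. An unsealed non-rigid internal joint is complex, so the rank is at most $D$. We use induction on the rank, treating non-rigid joints first within each rank.

If $u$ is not rigid, its unsealed successors have smaller rank. We estimate their values in all $O_\varepsilon(1)$ states and minimize over the $O_\varepsilon(1)$ choices.

If $u$ is rigid, let $U$ consist of $u$, the unsealed rigid nodes reached from $u$ through such nodes, and the unsealed complex children of all these. The state $T_w$ of each $w\in U$ is forced, and we can compute it while descending to $w$. Thus $\mathrm{val}(u,T)=\sum_{w\in U}f(w)$. Here $f(w)$ is the length of the bridge times its multiplicity if $w$ is rigid, and $f(w)=\mathrm{val}(w,T_w)$ if $w$ is complex.

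Apply Lemma 13(1) with $M=O_\varepsilon(K)$. By Chebyshev's inequality, the average of $(L/\alpha)^{O(1)}$ copies of $Z$ is within $\alpha s_u/2$ of the value with probability $0.95$.

For each kept complex node $w$, we use an estimate of $f(w)$ with error $\alpha s_w/(200K)$, available by induction. A thinning keeps at most $5K$ nodes of $U$ in expectation. So with probability $0.95$ the average number kept is at most $100K$, and these estimates add an error of at most $\alpha s_u/2$. We abort if more nodes are kept. The median of $O(\log(1/\gamma))$ repetitions reduces the failure probability to $\gamma$.

There are $O(D)$ induction steps, each of which raises the time bound to a constant power. ∎

We now fix a solution from the top down. A sealed node takes the state of least estimated value, regardless of what is dictated to it. Every other joint takes the state dictated to it. Each internal joint $v$, in its state $T_v$, takes the choice $\mu_v$ that is best according to the estimated values of its successors.

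We use $\gamma=2^{-L^2}$ and $\alpha=\delta/(C_\varepsilon L)$ for a large constant $C_\varepsilon$. Each estimate reads its own part of the tape and always respects its time bound. Hence $T_v$ and $\mu_v$ are well defined, and we can compute them in polylogarithmic time by walking down from the root.

If all estimates are accurate, each joint $v$ loses $O_\varepsilon(\alpha s_v)$. Lemmas 5(4) and 14 then give
$$\sum_v|\mu_v|\le|H|+O(\Gamma)+\delta\cdot\mathsf{OPT},\tag{4}$$
where $H$ is a shortest Eulerian multigraph in $G$.

### 3.3 From edges to an order

Call an internal joint *special* if it is sealed or if $|T_v|\ge4$. At special joints we will spend extra edges.

**Lemma 16.** *The special joints other than the root have total size $O(\Gamma/\kappa)$.*

*Proof.* We extend states to a non-joint $w$ in the cluster of $v$. Start from $T_v$, flip the endpoints of the chosen edges owned by the proper ancestors of $w$ in the cluster, once per copy, and intersect with $P_w$. This set has even size. Put $\varphi(w)=\max(0,|T_w|-2)$.

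At a simple node $v$, the states passed to the children satisfy $\varphi(v')+\varphi(v'')\le\varphi(v)$. Indeed, if the bridge has even multiplicity, then $T_v$ is merely divided. Otherwise it is divided into two odd parts, and each gains at most one point.

Now group the unsealed special joints by their nearest proper ancestor $c$ that is complex or sealed. Since $\varphi\le\kappa$ at the children of $c$, each group lies on at most $2\kappa$ downward paths. Every member is rigid or a child of a rigid node.

If $c$ is complex, the members therefore have size less than $\xi s_c$. Otherwise $c$ is sealed and they have size at most $s_c$. If $c$ is the root and is simple, the group is empty, because the state of the root is empty. By Lemma 5(1), the total size is $O(\kappa\xi S_{\rm c}+\kappa S_{\rm s})$. ∎

Fix a special joint $u$. Its *atoms* are the nearest special joints or leaves below it. The joints strictly between $u$ and its atoms are its *inner* joints. We form a multigraph $H_u$ on the ports of the atoms from the following edges:

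- the choices of $u$ and of its inner joints;
- a perfect matching on $T_u$;
- for each atom $w$, a *gadget* consisting of a doubled path through $\Pi(w)$ and a perfect matching on the state dictated to $w$.

Matchings and gadgets use straight edges, which need not belong to $G$.

**Lemma 17.** *The multigraph $H_u$ has a closed Euler trail, with one marked visit to each vertex, such that any two marked visits can be compared in polylogarithmic time.*

*Proof.* Let $v$ be an inner joint, or an atom to which at most two points are dictated. Let $a,b\in\Pi(v)$ be such that $\{a\}\triangle\{b\}$ is the state dictated to $v$. We define a marked trail $W(v;a,b)$ from $a$ to $b$ that uses exactly the choices and gadgets belonging to the subtree of $v$ in $H_u$. For an atom, we take a fixed Euler trail of its gadget.

*Rigid step.* Let $v$ be a rigid inner joint with bridge $xx'$. By symmetry, assume $a\in P_{v'}$.

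- If $b\in P_{v''}$, concatenate $W(v';a,x)$, the bridge, and $W(v'';x',b)$.
- If $b\in P_{v'}$, take $W(v';a,b)$. At the marked visit to $x$, cross the bridge, follow $W(v'';x',x')$, and cross back.

All marks are inherited from the children.

*Cluster step.* Let $v$ be a non-rigid inner joint or $u$ itself. For each inner successor $w$, fix valid endpoints and cut its trail at the marked visits to $\Pi(w)$. Regard the resulting subtrails as edges. Add $\mu_v$, the gadgets of the successors that are atoms, and, if $v=u$, the matching on $T_u$.

The result is a multigraph of size $O_\varepsilon(1)$. By the definition of a choice, it is connected and has the required parities. Take a fixed Euler trail of it from $a$ to $b$, or a closed one if $v=u$. Mark the first visit to each port of a successor. The other vertices keep their marks inside the subtrails.

*Comparisons.* We determine the order of the marks of a vertex set $S$ recursively. A cluster step needs the order of $(S\cap P_w)\cup\Pi(w)$ for each inner successor $w$.

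A rigid step divides $S$ between the children. It adds $x$ to the left part only in the second case, and only if the right part is non-empty. So it does not increase the sum of $|S|-1$ over the calls with non-empty $S$, and calls with $|S|\le1$ are trivial.

A downward path contains at most $D$ cluster steps. Starting with two vertices, all sets therefore have size $O_\varepsilon(1)$, and there are $O_\varepsilon(L)$ calls. ∎

### 3.4 Combining the pieces

*Proof of Theorem 1.* We order the atoms of each special joint $u$ by the marked visits to their first ports. Inside each atom we proceed recursively. This defines a linear order on $P$ for every content of the tape. To compare $p$ and $q$, find the lowest special joint that contains both, and compare their two atoms by Lemma 17.

For an internal joint $v$, put $X_v=|\mu_v|$, plus $C\kappa s_v$ if $v$ is special and not the root. Here $C=O(1)$ is a large constant. Put $X_v=0$ for all other nodes, and let $X=\sum_vX_v$.

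Follow the trail of $H_u$, and insert the recursive path through each atom $w$ at its marked visit. The gadget of $w$, the matching on $T_w$ and this insertion cost $O(\kappa s_w)$ in total. By the triangle inequality, the tour has length at most $X$.

With probability at least $0.98$, the event of Lemma 13(2) holds and all estimates are accurate. Then (4) and Lemma 16 give $X\le|H|+O(\Gamma)+\delta\cdot\mathsf{OPT}$. The quantity $|H|-\mathsf{OPT}+\Gamma$ is non-negative. By Theorem 4 and (3), its expectation is $O(\delta\cdot\mathsf{OPT})$. Markov's inequality shows that, with probability at least $9/10$,
$$\mathsf{OPT}\le X\le(1+O(\delta))\mathsf{OPT}.\tag{5}$$
This is at most $(1+\varepsilon)\mathsf{OPT}$ by the choice of $\delta$. ∎

## 4 A sublinear algorithm for the tour length

In this section we prove Theorem 2 by estimating $X$. Each term satisfies $0\le X_v\le O_\varepsilon(s_v)$ and can be computed in polylogarithmic time. We draw the random tape lazily and store the parts that have been read. The sampling follows the scheme that [12] uses for the MST.

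*Proof of Theorem 2.* For a dyadic cube $Q$ of side $r\ge1$, let $Y(Q)$ be the sum of $X_v$ over the nodes with $r\le s_v<2r$ whose first point lies in $Q$. Then $X=\sum_QY(Q)$. By Lemma 5(2), $Y(Q)=O_\varepsilon(r)$, and only $O(L)$ nodes of size at least $r$ meet $Q$. So $Y(Q)$ can be computed in polylogarithmic time.

Let $q=\lceil n^{(d-1)/(2d-1)}\rceil$. List the non-empty dyadic cubes level by level from the top. Stop at the side $\rho$ for which $\rho=1$ or the next level has more than $Cq$ non-empty cubes, where $C$ is a large constant. We sum $Y$ exactly over the listed cubes. If $\rho=1$, we are done. Otherwise (F1) gives $\mathsf{OPT}=\Omega(q\rho)$.

For each side $r<\rho$, put $x=\rho/r$. We use one of two unbiased estimators for the sum of $Y$ on that level.

- If $x^{d-1}\le q$, choose $Q$ uniformly among the $N=O(qx^d)$ cubes of side $r$ inside the non-empty cubes of side $\rho$. Return $Z=N\,Y(Q)$. Then $Z=O_\varepsilon(q\rho x^{d-1})=O_\varepsilon(q^2\rho)$.
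- Otherwise, choose a uniform point of $P$ with $O(L)$ counting queries [15], and let $Q$ be its cube. Return $Z=nY(Q)/|P\cap Q|$. Then $Z=O_\varepsilon(n\rho/x)=O_\varepsilon(q^2\rho)$, because $n\le q^{2+1/(d-1)}$.

In both cases $\mathrm{Var}\,Z=O_\varepsilon(q\cdot\mathsf{OPT})\,\mathbb EZ$. Averaging $O_\varepsilon(q)$ independent samples on each level brings the total variance down to $\delta^2\,\mathsf{OPT}\cdot X\le\delta^2X^2$. Chebyshev's inequality and (5) prove the accuracy. The algorithm evaluates $Y$ only $O_\varepsilon(qL)$ times. ∎

## 5 Lower bound for semialgebraic oracles

In this section we prove Theorem 3. We hide one expensive gadget among many cheap ones, placed so that no query boundary meets more than a few of them. In this section, constants may also depend on $b$ and $c$.

**Lemma 18.** *Subdivide a cube dyadically $m$ times. One can select $2^m$ cubes of the last level, which have exactly $2^j$ ancestors on level $j$, such that the zero set of any nonzero polynomial of degree at most $b$ meets $O(m^2)$ of them.*

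*Proof.* Starting from the whole cube, let each selected cube select two distinct children, uniformly and independently.

Fix a polynomial, and call a cube of the last level *hit* if its closure contains a zero. By Wongkew's volume bound for neighborhoods of real varieties [21], a cube $Q$ of level $j$ contains $O(2^{(d-1)(m-j)})$ hit cubes. Let $\psi(Q)\le C$ be their number divided by $2^{(d-1)(m-j)}$. Let $M_j$ be the sum of $\psi$ over the selected cubes of level $j$. Then $M_m$ is the number of selected hit cubes.

Each child is selected with probability $2^{1-d}$. So the selected children of $Q$ contribute a value in $[0,2C]$ with mean $\psi(Q)$. For $0<t\le1/(2C)$, it follows that
$$\mathbb E[e^{tM_{j+1}}\mid\text{levels}\le j]\le e^{(t+2Ct^2)M_j}.$$
Apply this backwards, starting from $t_0=1/(8Cm)$. The parameter stays at most $2t_0$, so $\mathbb Ee^{t_0M_m}\le e$. Hence $\Pr[M_m>C'm^2]\le e^{1-C'm/(8C)}$.

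Whether a cube is hit is a first-order condition of constant size on the coefficients of the polynomial. By quantifier elimination and the bound on sign patterns of polynomials (see [13]), there are only $2^{O(m)}$ possible sets of hit cubes. A union bound with large $C'$ finishes the proof. ∎

*Proof of Theorem 3.* Let $q=2^m=\Theta(n^{(d-1)/(2d-1)}/\log n)$ and $k=n/q$. Apply Lemma 18 to $[0,n)^d$ to obtain $q$ cubes of side $k$.

The *base instance* has $k$ lattice points on the diagonal of each selected cube. Connecting each selected cube to its parent costs $O(n)$ per level, so this instance has $\mathsf{OPT}=O(mn)$.

A *modified instance* replaces the points of one uniformly chosen cube by $k$ lattice points of that cube with pairwise distances $\Omega(k^{1-1/d})$. Then $\mathsf{OPT}=\Omega(k^{2-1/d})$. By the choice of $q$, the ratio $k^{2-1/d}/(mn)$ tends to infinity. So a $c$-approximation must distinguish the two cases.

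A query gets the same answer in both instances unless the zero set of one of its nonzero polynomials meets the modified cube. Fix the random bits of an algorithm that makes $t$ queries, and run it on the base instance. Its zero sets meet $O(tm^2)$ of the cubes. So its run on the modified instance differs with probability $O(tm^2/q)$. This must be at least $1/3$, which gives $t=\Omega(q/m^2)$. ∎
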